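# Canonical frames for path structures by diagonalising the gradient of the curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falbel, Mion-Mouton and Veloso state that the Cartan bundle of a non-flat three-dimensional path structure has a canonical reduction to ℤ/2ℤ, and often to a parallelism. We give a one-page proof. The gradient of a curvature function is a triangular 3×3 matrix with distinct eigenvalues, and we diagonalise it. The proof uses no Bianchi identities and does not depend on whether the other curvature function vanishes. The statement needs one correction: the reduction need not exist at *every* point of non-zero curvature, as the equation $y''=y^2$ shows. The exceptional points lie locally in a smooth surface, and we characterise them.

## 1. Introduction

A *path structure* on a 3-manifold $M$ is a pair of line fields $L^1,L^2$ spanning a contact distribution. Locally it is a second-order ODE considered up to point transformations. Cartan [1] attached to it a principal bundle $Y\to M$ with a Cartan connection and two curvature functions $Q^1,Q^2$. The structure is flat exactly when both vanish identically. Write $M_*\subset M$ for the open set over which $Q^1\ne0$ or $Q^2\ne0$.

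### Previous results

Tresse [10] found the relative invariants of these structures and showed that a non-flat one has at most three independent infinitesimal symmetries. Kruglikov [6] gives a modern account, with invariant frames where both curvatures are non-zero. Kruglikov and The [7] proved that, for parabolic geometries with simple model group, a symmetry is determined by its 1-jet at any point of non-zero harmonic curvature. Milson and Valiquette [9] showed that invariants of order at most ten solve the local equivalence problem. General bounds on symmetry dimensions are in [8].

The reduction theorem is due to Falbel, Mion-Mouton and Veloso [FMV, Theorems 1.1 and 4.2]:

> If the path structure is not flat, there is a canonical reduction of $Y$ to a ℤ/2ℤ-structure. It reduces further to a parallelism (1) if $Q^1\neq0$, $Q^2\neq0$, and $T^1\ne0$ or $T^2\ne0$; (2) if $Q^1=0$, $Q^2\ne0$ and $Y_1\neq0$.

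The functions $T^1,T^2,Y_1$ are derivatives of the curvature, recalled in §2. The proof in [FMV] is the only one I know. It treats $Q^1Q^2\neq0$ and $Q^1\equiv0$ by different sequences of normalisations. It relies on the explicit adjoint action of the Borel group and on three successive rounds of Bianchi identities.

### What is new

* **A short proof (§3).** One diagonalisation replaces both sequences of normalisations. One entry of the equation defining the curvature replaces the Bianchi identities. The hypothesis $Q^1=0$ in (2) turns out to be unnecessary. The argument also applies where $Q^1$ vanishes at a point but not near it, a situation not treated in [FMV].
* **A correction (§4.1).** The abstract of [FMV] asserts that the reduction exists near every point of $M_*$. This is false. The argument of [FMV] gives the reduction on a dense open subset of $M_*$. We obtain it off a set locally contained in a smooth surface, and we prove (1) and (2) at every point where their hypotheses hold.
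* **The exact domain of validity (§4.2).** For an analytic structure, our construction succeeds at every point of $M_*$ where any canonical ℤ/2ℤ-reduction exists. For a smooth structure the same holds among reductions determined by jets.

Section 4 is not needed for the proof of the reduction theorem.

### Credit for ideas

That a scale determines a Weyl structure is a general fact due to Čap and Slovák [4]; see [3] for path geometries. Calderbank, Diemer and Souček [2] describe Weyl structures as lifts of a grading element. Step 1 below is an elementary version of these ideas, with the curvature as the scale. When $Q^1\equiv0$, the bundle it produces is the one reached in [FMV, Proposition 4.4]. Normalising a function of non-zero weight is standard in Cartan's method and is also used in [FMV]. Our only input for the proof is Cartan's connection, which is needed to state the theorem.

## 2. Setting and statement

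Let $B\subset SL(3,\mathbb R)$ be the upper triangular subgroup and $\mathfrak b$ its Lie algebra.

**Cartan's theorem** ([1]; see [5, §8.6]). *A path structure determines a principal $B$-bundle $Y\to M$ and an $\mathfrak{sl}(3,\mathbb R)$-valued 1-form $\pi=(\pi_{ij})$ on $Y$, unique up to a unique isomorphism, with the following properties. Put $\omega=\pi_{31}$, $\omega^1=\pi_{21}$, $\omega^2=\pi_{32}$.*

* *Each $\pi_u:T_uY\to\mathfrak{sl}(3,\mathbb R)$ is an isomorphism sending the vertical vector generated by $Z\in\mathfrak b$ to $Z$. For $h\in B$ one has $R_h^*\pi=h^{-1}\pi h$.*
* *At $u\in Y_m$, the forms $\omega,\omega^1,\omega^2$ induce a coframe of $T_mM$ in which $L^1=\{\omega=\omega^2=0\}$ and $L^2=\{\omega=\omega^1=0\}$.*
* *The curvature $\Pi=d\pi+\pi\wedge\pi$ is strictly upper triangular, with*
$$\Pi_{12}=Q^2\,\omega\wedge\omega^1,\qquad \Pi_{23}=Q^1\,\omega\wedge\omega^2,\qquad \Pi_{13}\wedge\omega=0 .$$

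Let $h\in B$ have diagonal $(h_1,h_2,h_3)$. Then $R_h^*$ multiplies $\omega$ by $h_1/h_3$. Modulo $\omega$, it multiplies $\omega^1,\omega^2$ by $h_1/h_2,\ h_2/h_3$. It multiplies $\Pi_{12},\Pi_{23}$ by $h_2/h_1,\ h_3/h_2$. Hence
$$Q^i(uh)=\chi_i(h)\,Q^i(u),\qquad \chi_1=h_1^{-1}h_2^{-2}h_3^{3},\qquad \chi_2=h_1^{-3}h_2^{2}h_3. \tag{2.1}$$

Define the *gradient* $K^i:Y\to\mathfrak{sl}(3,\mathbb R)$ of $Q^i$ by
$$dQ^i=\operatorname{tr}(K^i\pi).$$
Pulling this equation back by $R_h$ gives
$$K^i(uh)=\chi_i(h)\;h^{-1}K^i(u)\,h. \tag{2.2}$$
Evaluating it on vertical vectors and using (2.1) gives $\operatorname{tr}(K^iZ)=d\chi_i(Z)\,Q^i$ for $Z\in\mathfrak b$. The orthogonal of $\mathfrak b$ for the trace form consists of the strictly upper triangular matrices. Therefore
$$K^1=\begin{pmatrix}-Q^1&U_2&S^1\\0&-2Q^1&T^1\\0&0&3Q^1\end{pmatrix},\qquad
K^2=\begin{pmatrix}-3Q^2&T^2&S^2\\0&2Q^2&-U_1\\0&0&Q^2\end{pmatrix}. \tag{2.3}$$
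The entries above the diagonal carry the names that [FMV, §2.3] uses for these coefficients of $dQ^i$.

The functions $T^1,T^2,Y_1$ vary along the fibres of $Y$, so one must say where they are evaluated. We follow [FMV, Propositions 4.3–4.5].

* $T^1$ and $T^2$ are evaluated at a point of the fibre where $U_1=U_2=0$.
* $Y_1$ is evaluated on the set $P=\{Q^2=1,\ T^2=S^2=U_1=0\}$. There its defining equation reads $4\pi_{13}=Y_0\,\omega+Y_1\,\omega^1-A\,\omega^2$.

A *canonical reduction* is a rule assigning to each path structure an open set $O\subset M$ and a smooth principal subbundle of $Y|_O$, compatibly with all isomorphisms between open subsets of path structures. It *exists near* $m$ if $m\in O$. A reduction to the trivial group is a section of $Y$, and so gives a parallelism of $O$. For us, ℤ/2ℤ is the group generated by $\operatorname{diag}(-1,1,-1)$.

**Theorem 1.** *For every smooth path structure there is a relatively closed set $\Sigma\subset M_*$, locally contained in a smooth surface, such that a canonical ℤ/2ℤ-reduction of $Y$ exists near every point of $M_*\setminus\Sigma$. There is a single canonical ℤ/2ℤ-reduction over a dense open subset of $M_*$. Moreover:*

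1. *If $Q^1\ne0$ and $Q^2\ne0$ over $m$, a canonical ℤ/2ℤ-reduction exists near $m$. If also $T^1\ne0$ or $T^2\ne0$ over $m$, it reduces canonically to a parallelism near $m$.*
2. *If $Q^2\neq0$ and $Y_1\neq0$ over $m$, a canonical ℤ/2ℤ-reduction exists near $m$ and reduces canonically to a parallelism. No hypothesis on $Q^1$ is needed.*

## 3. Proof of Theorem 1

We work over the open set where $Q^2\neq0$. The set where $Q^1\ne0$ is handled by exchanging $L^1$ and $L^2$, that is, by using $K^1$ and $\pi_{23}$ in place of $K^2$ and $\pi_{12}$. Every construction below uses only $\pi$, so it is canonical.

**Step 1. Diagonalise the gradient.** By (2.3),
$$P=\{u\in Y: K^2(u)=\Lambda\},\qquad \Lambda=\operatorname{diag}(-3,2,1).$$
Let $u\in Y$ and $q=Q^2(u)$. The matrix $K^2(u)/q$ is upper triangular with the *distinct* eigenvalues $-3,2,1$. So there is a unique unipotent $n\in B$ with $n^{-1}K^2(u)\,n=q\Lambda$. Its columns are eigenvectors, and it depends smoothly on $u$. By (2.2),
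$$u\,n\operatorname{diag}(1,q^{-1},q)\in P.$$
Thus $P$ has smooth local sections.

If $u\in P$, then $uh\in P$ exactly when $\chi_2(h)=1$ and $h$ commutes with $\Lambda$. This means $h=\operatorname{diag}(a,a^4,a^{-5})$. So $P$ is a principal $\mathbb R^*$-bundle. We use the parameter $t=a^3$ and write the action as $u\cdot t$.

**Step 2. Normalise a function of non-zero weight.** Say that a function or form on $P$ has *weight* $k$ if pulling it back by the action of $t$ multiplies it by $t^k$. The entry $\pi_{ij}$ is multiplied by $h_j/h_i$, so the weights are:

| form | $\omega$ | $\omega^1$ | $\omega^2$ | $\pi_{12}$ | $\pi_{13}$ | $\pi_{23}$ |
|---|---|---|---|---|---|---|
| weight | $2$ | $-1$ | $3$ | $1$ | $-2$ | $-3$ |

Let $F$ be a function of weight $k\neq0$. Where $F(u)\neq0$, the equation $|F(u\cdot t)|=1$ has exactly the solutions $t=\pm|F(u)|^{-1/k}$. Hence:

> $(*)$ Over the set where $F\ne0$, the equation $|F|=1$ defines a smooth ℤ/2ℤ-subbundle of $P$. Wherever a function $F'$ of odd weight is non-zero, the condition $F'>0$ defines a section of this subbundle.

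The structure group of $P$ is diagonal, so the off-diagonal entries of $\pi$ vanish on vertical vectors of $P$. They are therefore combinations of $\omega,\omega^1,\omega^2$. In particular,
$$\pi_{12}=c_0\,\omega+c_1\,\omega^1+c_2\,\omega^2\quad\text{on }P,$$
where $c_0,c_1,c_2$ have weights $-1,2,-2$. So $(*)$ gives a reduction near every point except the common zeros of $c_0,c_1,c_2$.

**Step 3. The common zeros lie in a surface.** Pull back by a local section of $P$, and let $m$ be a common zero. At $m$ we have $\pi_{12}=0$ and $Q^2=1$. The $(1,2)$ entry of $\Pi=d\pi+\pi\wedge\pi$ at $m$ therefore reads
$$\omega\wedge\omega^1=dc_0\wedge\omega+dc_1\wedge\omega^1+(dc_2+\pi_{13})\wedge\omega^2 .$$
Wedging with $\omega^2$ shows that $dc_0\ne0$ or $dc_1\neq0$ at $m$. So near $m$ the common zeros lie in a smooth surface, $\{c_0=0\}$ or $\{c_1=0\}$.

**Step 4. Statements 1 and 2.** By (2.1), $Q^1$ has weight $-8$. So $(*)$ with $F=Q^1$ gives a reduction wherever $Q^1Q^2\ne0$.

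The commutator $C=[K^1,K^2]$ is strictly upper triangular. By (2.2), an element $h\in B$ multiplies $C_{12}$ by $\chi_1\chi_2\,h_2/h_1$ and $C_{23}$ by $\chi_1\chi_2\,h_3/h_2$. So each of these entries is either zero on a whole fibre of $Y$ or nowhere zero on it. On $P$ they have the odd weights $-7$ and $-11$. At a point where $U_1=U_2=0$, (2.3) gives
$$C_{12}=Q^1T^2,\qquad C_{23}=-Q^2T^1 .$$
Statement 1 follows from $(*)$ with $F'=C_{12}$ or $F'=C_{23}$.

The function $Y_1$ is the coefficient of $\omega^1$ in $4\pi_{13}$, so it has weight $-1$. Statement 2 is $(*)$ with $F=F'=Y_1$.

**Conclusion.** Let $O_1,\dots,O_r$ be the domains of the reductions given by $F=Q^1,Y_1,c_0,c_1,c_2$, in this order, followed by their counterparts with $L^1,L^2$ exchanged. By Step 3, the set $\Sigma=M_*\setminus\bigcup_k O_k$ is locally contained in a smooth surface. To obtain a single reduction, use the $k$-th one on $O_k\setminus\overline{O_1\cup\dots\cup O_{k-1}}$. These open sets are disjoint and their union is dense in $M_*$. ∎

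**Tresse's bound** follows as usual. Let $M$ be connected and non-flat, and take $m\in M_*\setminus\Sigma$. If an infinitesimal symmetry vanishes at $m$, its lifted flow preserves, and hence fixes, the two points of the reduction over $m$. A vector field that preserves the parallelism $\pi$ and has a zero vanishes on that connected component of $Y$. So the symmetry is zero. Evaluation at $m$ is thus injective, and the symmetry algebra has dimension at most three.

## 4. The exceptional points

### 4.1. They occur

**Proposition 2.** *The path structure of $y''=y^2$ has $Q^1\equiv0$ and $Q^2$ nowhere zero, but no canonical ℤ/2ℤ-reduction exists near the origin.*

*Proof.* On $\mathbb R^3$ with coordinates $(x,y,p)$, the structure is given by the coframe
$$\omega=dy-p\,dx,\qquad\omega^1=dx,\qquad\omega^2=dp-y^2dx.$$
Put
$$\sigma=\begin{pmatrix}0&2y\,dx&0\\ \omega^1&0&0\\ \omega&\omega^2&0\end{pmatrix}.$$
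We have $d\omega+\omega^2\wedge\omega^1=0$ and $d\omega^2+\omega\wedge2y\,dx=0$. So the only non-zero entry of $d\sigma+\sigma\wedge\sigma$ is the $(1,2)$ entry, which is $2\,dy\wedge dx=2\,\omega\wedge\omega^1$. By uniqueness, $h^{-1}\sigma h+h^{-1}dh$ is Cartan's connection on $\mathbb R^3\times B$. Along $h=1$ we have $Q^1=0$ and $Q^2=2$.

The map $(x,y,p)\mapsto(t^{-1}x,\,t^2y,\,t^3p)$ multiplies $\omega,\omega^1,\omega^2$ by $t^2,t^{-1},t^3$. It is therefore an automorphism fixing the origin. A canonical ℤ/2ℤ-reduction would give a pair of coframes at the origin permuted by its derivative. For $t=2$ this is impossible, because the derivative has infinite order. ∎

In this example $c_0=c_2=0$, and $c_1$ vanishes exactly over the plane $y=0$. The gap in [FMV] is in Propositions 4.5 and 4.6. There, functions $X_1$ and $Y_1$ are set to zero in an identity containing $dX_1$ and $dY_1$. The resulting contradiction excludes their common vanishing on an open set, but not at a point.

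**Remark.** Corollary 1.2 of [FMV] deduces local homogeneity at any point of $M_*$ whose local symmetry algebra has dimension at least three. This also needs the point to be non-exceptional. For $y''=f(x,y,p)$, with $p=y'$, one curvature function is a nowhere zero multiple of Tresse's invariant $\partial^4f/\partial p^4$ (see [1, 5, 6]). So the classical equation $y''=(y')^4$ has non-zero curvature everywhere. It has the symmetries
$$\partial_x,\qquad\partial_y,\qquad 3x\,\partial_x+2y\,\partial_y-p\,\partial_p .$$
By Tresse's bound they span all germs of symmetries at the origin. Their values there span only a plane, so the structure is not locally homogeneous at the origin.

### 4.2. Exactly which points are exceptional

On $P$ the forms
$$\theta=(\theta^0,\theta^1,\theta^2,\theta^3)=(\omega,\omega^1,\omega^2,3\pi_{11})$$
are a coframe. Let $e_0,\dots,e_3$ be the dual frame. If $F$ has weight $k$, then $e_0F,\ e_1F,\ e_2F$ have weights $k-2,\ k+1,\ k-3$, and $e_3F=kF$.

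Let $\mathcal I$ consist of the nine coefficients of $\pi_{12},\pi_{13},\pi_{23}$ in the basis $\omega,\omega^1,\omega^2$, together with all their iterated derivatives along the $e_a$. Each member of $\mathcal I$ has a weight.

**Theorem 3.** *Suppose $Q^2\ne0$ over $m$ (the case $Q^1\neq0$ is symmetric).*

* **(a)** *If some $F\in\mathcal I$ of non-zero weight is non-zero over $m$, a canonical ℤ/2ℤ-reduction exists near $m$.*
* **(b)** *Otherwise, for each $t\in\mathbb R^*$ there is a germ of diffeomorphism fixing $m$ and preserving the infinite jet of the structure at $m$, whose derivative has eigenvalues $t^{-2},t,t^{-3}$. If the structure is analytic, this germ is an automorphism.*

*In case (b), an analytic structure has no canonical ℤ/2ℤ-reduction near $m$. A smooth structure has none whose coframes at $m$ depend only on the infinite jet of the structure at $m$.*

*Proof.* Part (a) is $(*)$. For (b) we use Cartan's classical argument with exponential coordinates. Fix $u\in P_m$. By hypothesis, every member of $\mathcal I$ takes the same value at $u$ and at $u\cdot t$.

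On $P$ we have $\operatorname{tr}\pi=0$ and $\operatorname{tr}(\Lambda\pi)=dQ^2=0$, so the diagonal of $\pi$ is $(1,4,-5)\,\pi_{11}$. Since $\Pi$ vanishes on and below the diagonal,
$$d\theta^a=\tfrac12\sum\gamma^a_{bc}\,\theta^b\wedge\theta^c,$$
where the $\gamma^a_{bc}=-\gamma^a_{cb}$ are polynomials in the nine coefficients.

For small $v\in\mathbb R^4$, let $E_u(v)$ be the image of $u$ under the time-one flow of $v\cdot e=\sum v^ae_a$. For any function $F$, the Taylor series of $F\circ E_u$ at $0$ is
$$\sum_{k\ge0}\frac1{k!}\big((v\cdot e)^kF\big)(u).$$
Hence $\gamma^a_{bc}\circ E_u$ and $\gamma^a_{bc}\circ E_{u\cdot t}$ have the same Taylor series.

The pull-back of $\theta^a$ by $(s,v)\mapsto E_u(sv)$ has the form $v^a\,ds+\beta^a$, where $\beta^a$ has no $ds$ term. Contracting the equation for $d\theta^a$ with $\partial_s$ gives
$$\partial_s\beta^a=dv^a+\sum\gamma^a_{bc}\big(E_u(sv)\big)\,v^b\beta^c,\qquad \beta^a|_{s=0}=0 .$$
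This linear ODE determines the Taylor series of $E_u^*\theta=\beta|_{s=1}$ from those of the $\gamma^a_{bc}\circ E_u$. So $E_u^*\theta$ and $E_{u\cdot t}^*\theta$ have the same Taylor series at $0$.

Restrict $E_u$ and $E_{u\cdot t}$ to the hyperplane $v^3=0$ and project to $M$. This gives two local parametrisations $\kappa_u,\kappa_{u\cdot t}$ of $M$ centred at $m$. In them, the forms $\omega,\omega^1,\omega^2$ defining $L^1,L^2$ have the same Taylor series. Thus $\kappa_{u\cdot t}\circ\kappa_u^{-1}$ preserves the infinite jet of the structure at $m$. In the analytic case all these objects are analytic, so it preserves the structure itself.

Its derivative sends the frame of $T_mM$ defined by $u$ to the frame defined by $u\cdot t$. By the table of weights, its eigenvalues are $t^{-2},t,t^{-3}$. For $t=2$ this derivative preserves no non-empty finite set of coframes, which proves the last two assertions. ∎
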